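\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\Fqf}{\mathbb{F}_{q^4}}
\newcommand{\kb}{\overline{\mathbb{F}}_q}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}

\title[The minimal ramification problem over $\Fq(T)$]{The minimal ramification problem over $\Fq(T)$: symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, let $r_q(G)$ be the least number of primes that ramify in a geometric $G$-extension of $\Fq(T)$. The function field form of the Boston--Markin conjecture, due to Bary-Soroker, Entin and Fehm~\cite{BEF}, predicts that $r_q(S_n)=r_q(A_n)=1$. When the characteristic exceeds $n$, this was known only under extra conditions on $q$, or assuming Schinzel's Hypothesis~H. We remove these conditions. Together with earlier work in small characteristic, this proves the conjecture for all symmetric groups over every finite field, and for all alternating groups over every finite field of odd order. The proofs use covers of the line with a conjugate pair of branch points, built from Pad\'e approximants, and a count of irreducible polynomials over $\Fqq$ in an $\Fq$-affine subspace of about half the full dimension.
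\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In what follows, $\Fq$ is a finite field of characteristic $p$, and $S_n$ and $A_n$ are the symmetric and alternating groups on $n$ letters.

The study of restricted ramification begins with a theorem of Minkowski.

\begin{theorem}[Minkowski]
Every number field other than $\mathbb Q$ is ramified at some prime number.
\end{theorem}

Given a finite group $G\ne1$, one may therefore ask how few primes can ramify in a Galois extension with group $G$. Class field theory gives a lower bound in terms of the number $d(G^{\rm ab})$ of generators of the abelianisation. Boston and Markin~\cite{BM} conjectured that the answer over $\mathbb Q$ is $\max(1,d(G^{\rm ab}))$.

This is open even for symmetric groups, where it is closely tied to prime values of discriminants. Plans~\cite{Plans} showed that Schinzel's Hypothesis~H yields $S_n$-extensions with one ramified finite prime. Bary-Soroker and Schlank~\cite{BS} proved unconditionally that four primes suffice.

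Over $\Fq(T)$ the problem was studied by DeWitt~\cite{DeWitt} and by Bary-Soroker, Entin and Fehm~\cite{BEF}. In~\cite{BEF} it is shown that two primes always suffice for $S_n$, and that one suffices if $p<n-1$, if $q\equiv1\pmod4$, if $q>(2n-3)^2$, or if Hypothesis~H holds over $\Fq[T]$. Alternating groups are harder, because the discriminant has to be a square. For odd $p\le n$ one can use wild ramification, following Abhyankar~\cite{Abh}, and this case was completed by Entin and Pirani~\cite{EP}. For $p>n$ all ramification is tame, and the problem is closest to the one over $\mathbb Q$. There~\cite{BEF} gives the bound two. As far as we know, one prime had been reached for general $n$ only conditionally, or for $q$ large in terms of $n$.

We settle the tame case for both families. Combined with the results just described, this gives the following.
\begin{itemize}[leftmargin=2em]
\item Every symmetric group occurs with exactly one ramified prime over $\Fq(T)$, for every $q$.
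\item Every alternating group occurs with exactly one ramified prime over $\Fq(T)$, for every odd~$q$.
\end{itemize}
We do not treat alternating groups in characteristic two; see Section~\ref{sec:limits}.

\subsection{The function field setting}
A \emph{prime} of $\Fq(T)$ is a place, finite or infinite. A finite extension $K/\Fq(T)$ is \emph{geometric} if $\Fq$ is algebraically closed in $K$. Let $r_q(G)$ be the least number of ramified primes in a geometric Galois extension with group $G$. The projective line over $\kb$ has no non-trivial unramified covers, so $r_q(G)\ge1$ for $G\neq1$. The conjecture of~\cite{BEF} states that
\[
r_q(G)=\max\bigl(1,\ d((G/p(G))^{\rm ab})\bigr)\qquad(G\ne1),
\]
where $p(G)$ is generated by the Sylow $p$-subgroups of $G$. For $S_n$ and $A_n$ the right side is $1$.

\subsection{Main results}

\begin{theorem}\label{thm:S}
If $n\ge2$ and $p\ge n-1$, then $r_q(S_n)=1$.
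\end{theorem}

\begin{theorem}\label{thm:A}
If $n\ge3$ and $p>n$, then $r_q(A_n)=1$. The ramified prime can be taken of degree at most $\max(n,12)$.
\end{theorem}

\begin{corollary}\label{cor:all}
We have $r_q(S_n)=1$ for all $n\ge2$ and all $q$, and $r_q(A_n)=1$ for all $n\ge3$ and all odd $q$.
\end{corollary}

\subsection{The idea of the proof}
The general plan is that of~\cite{Abh,BEF}. One starts from an extension of $\Fq(t)$ with few ramified primes, and substitutes $t=u(T)$ so that Abhyankar's lemma removes the ramification above all of them except one, say $P$. The difficulty is to keep $P(u)$ irreducible, which is an instance of Hypothesis~H.

\emph{Symmetric groups.} We arrange that the polynomial whose value must be irreducible is quadratic. Then we need a prime of $\Fqq[T]$ whose non-constant coefficients all lie in $\Fq$. These polynomials form a subspace of just over half the full dimension, and Weil's theorem produces such a prime in every degree less than $p$ (Proposition~\ref{prop:quad}). This is exactly the range needed in the tame case.

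\emph{Alternating groups.} Now the substitution must also make the discriminant a square. For the three-point covers that we use, this succeeds or fails according to the quadratic character of a fixed integer. When $4\mid n$ there are two covers, one of which succeeds precisely when the other fails. For the remaining $n$ we use a one-parameter family with four branch points, two of them conjugate over $\Fq$. Almost all the ramification sits in one long cycle above each conjugate point. The condition to be met then involves only the two or three remaining sheets, so it leads to a character sum whose degree does not depend on $n$.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} recalls facts on covers and character sums, and Section~\ref{sec:subst} constructs the substitutions. Theorem~\ref{thm:S} is proved in Section~\ref{sec:S}. Section~\ref{sec:covers} gives three criteria for realising $A_n$, and Section~\ref{sec:A} shows that one of them always applies. Section~\ref{sec:cor} deduces the corollary, and Section~\ref{sec:limits} describes what remains open.

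\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For odd $q$, let $\chi$ be the quadratic character of $\Fq$. Fix a non-square $\nu\in\Fq$ and $\omega\in\Fqq$ with $\omega^2=\nu$. A bar denotes conjugation in $\Fqq/\Fq$. Every element of $\Fq$ is a square in $\Fqq$, and an element of a finite extension of $\Fq$ is a square if and only if its norm is. For an odd integer $e\ge1$ put $e^*=(-1)^{(e-1)/2}e$.

The \emph{geometric group} of a Galois extension $L/\Fq(t)$ is the subgroup $\Gal(L\kb/\kb(t))$ of its Galois group. The extension is geometric if and only if the two groups are equal.

\subsection{Covers of the line}
Let $f=U/V$ be a separable rational function of degree $n$ in lowest terms, and let $L_f$ be the splitting field of $U(x)-tV(x)$ over $\Fq(t)$. We use the following standard facts; see~\cite{Serre} for background.

The geometric group of $L_f$ is a transitive subgroup of $S_n$. By L\"uroth's theorem it is primitive if and only if $f$ is not a composition, over $\kb$, of two functions of degree at least $2$. The orbit lengths of an inertia group above $\tau\in\mathbb P^1(\kb)$ are the multiplicities of the points of $f^{-1}(\tau)$. If these are prime to $p$, the inertia group is tame and cyclic. By Jordan's theorem, a primitive group containing a transposition is $S_n$, and one containing a $3$-cycle contains $A_n$.

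\begin{lemma}\label{lem:disc}
Let $k$ be a finite field of odd characteristic $p>n$. Let $U,V\in k[x]$ be coprime, with $U$ monic of degree $n>\deg V$. Put $f=U/V$ and $\Delta(t)=\disc_x(U-tV)$.
\begin{enumerate}[label=\rm(\alph*)]
\item The order of vanishing of $\Delta$ at $\tau\in\bar k$ is $n-\#f^{-1}(\tau)$.
\item Let $\tau\in k$ and $U-\tau V=A(x)\prod_i(x-\xi_i)^{e_i}$, where the $\xi_i\in k$ are distinct, the $e_i$ are odd, and $A$ is squarefree and non-zero at each $\xi_i$. Then the first non-zero Taylor coefficient of $\Delta$ at $\tau$ is $\disc(A)\prod_ie_i^*$ times a square in $k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor $U-tV$ over the power series ring in $t-\tau$ by Hensel's lemma. A root $\xi$ of multiplicity $e$ gives a factor which is Eisenstein in $x-\xi$, because $V(\xi)\ne0$. The discriminant of this factor has leading term $(-1)^{e(e-1)/2}e^e(\gamma(t-\tau))^{e-1}$ with $\gamma\ne0$. The discriminant of the product is the product of the discriminants of the factors, times the squares of their resultants, and these resultants are units. Both statements follow.
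\end{proof}

\begin{lemma}[Base change]\label{lem:base}
Let $L/\Fq(t)$ be a finite Galois extension and $P\in\Fq[t]$ irreducible. Suppose that $L$ is tamely ramified at the primes of a set $Z$ not containing $P$, and unramified outside $Z\cup\{P\}$. Let $u\in\Fq[T]$ be non-constant, embed $\Fq(t)$ in $\Fq(T)$ by $t=u(T)$, and assume that
\begin{enumerate}[label=\rm(\roman*)]
\item $P(u)$ is irreducible;
\item for each $z\in Z$, the ramification index of $z$ in $L$ divides that of every prime of $\Fq(T)$ above~$z$.
\end{enumerate}
Then the compositum $K=L\,\Fq(T)$ is unramified over $\Fq(T)$ outside $P(u)$. Its geometric group contains every inertia group of $L$ above $P$.
\end{lemma}

\begin{proof}
The first claim follows from (ii) and Abhyankar's lemma~\cite[Theorem~3.9.1]{Sti}. The geometric group of $K$ is $\Gal(L\kb/M)$, where $M=L\kb\cap\kb(T)$. Since $P(u)$ is squarefree, $\kb(T)$ is unramified above the roots of $P$. Hence so is $M$, and $M$ is fixed by all the inertia groups above $P$.
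\end{proof}

\begin{lemma}\label{lem:belyi}
Let $p>n\ge3$ and $n=b+c$ with coprime $b,c\ge1$. For $f=x^b(x-1)^c$, the field $L_f$ has geometric group $S_n$. It is ramified exactly at $0$, $\infty$ and one point $t_0\in\Fq^\times$. The inertia groups there are generated by an element of cycle type $(b,c)$, an $n$-cycle and a transposition, respectively.
\end{lemma}

\begin{proof}
We have $f'=x^{b-1}(x-1)^{c-1}(nx-b)$. This gives the ramification, with $t_0=f(b/n)$. Suppose that $f=f_1\circ f_2$ with both degrees at least $2$; we may take $f_1$ and $f_2$ to be polynomials. Above a critical value of $f_1$, the multiple points of $f$ have total multiplicity at least $4$. So the only finite critical value of $f_1$ is $0$, and $f_1$ is a constant times a power of a linear polynomial. This contradicts $\gcd(b,c)=1$. Thus the group is primitive, and it contains a transposition.
\end{proof}

\subsection{Character sums}
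We need three cases of the Riemann Hypothesis for curves. For (a) see~\cite[Theorem~5.41]{LN}; its second statement is Hasse's bound for the curve $y^2=H(x)$, which has two rational points at infinity. For (b) see~\cite{Katz}, and for (c) see~\cite{Hayes,Rhin}.

\begin{lemma}[Weil]\label{lem:weil}
Let $q$ be odd.
\begin{enumerate}[label=\rm(\alph*)]
\item If $H\in\Fq[x]$ is not a constant times a square, then $\bigl|\sum_{x\in\Fq}\chi(H(x))\bigr|\le(\deg H-1)\sqrt q$. If $H$ is a squarefree quartic with square leading coefficient, then
\[
\sum_{x\in\Fq}\chi(H(x))\le2\sqrt q-1<q .
\]
\item If $\beta$ has degree $4$ over $\Fq$ and $\psi$ is a non-trivial character of $\Fqf^\times$, then $\bigl|\sum_{x\in\Fq}\psi(\beta-x)\bigr|\le3\sqrt q$.
\item Let $N\ge2$, and let $\Gamma$ be the group $1+z\Fqq[z]$ modulo $z^N$. For monic $G\in\Fqq[T]$ of degree $N$, let $[G]\in\Gamma$ be the class of $z^NG(1/z)$. For every non-trivial character $\psi$ of $\Gamma$,
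\[
\Bigl|\sum_{G}\Lambda(G)\psi([G])\Bigr|\le(N-2)q^N,
\]
where $\Lambda$ is the von Mangoldt function of $\Fqq[T]$. For the trivial character the sum is $q^{2N}$.
\end{enumerate}
\end{lemma}

\section{Irreducible substitutions}\label{sec:subst}

The first result is a version, for two conjugate shifts, of the method used by Pollack~\cite{PollackTwin} to count twin prime polynomials. The constant term is left free and is adjusted afterwards by an affine map.

\begin{proposition}\label{prop:quad}
Let $2\le N<p$ and $\theta\in\Fqq\setminus\Fq$. There is $v\in\Fq[T]$ of degree $N$ such that $v-\theta$ is irreducible over $\Fqq$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the set of monic $G\in\Fqq[T]$ of degree $N$ with $G-G(0)\in\Fq[T]$. This condition says that $[G]$ lies in the subgroup of $\Gamma$ with coefficients in $\Fq$, which has index $q^{N-1}$. By orthogonality and Lemma~\ref{lem:weil}(c),
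\[
\sum_{G\in\mathcal G}\Lambda(G)\ge q^{N+1}-(N-2)q^N .
\]
If $G\in\Fq[T]$ is a power of a monic prime $H$ of $\Fqq[T]$, then $H=\bar H$, so $H$ is a prime of $\Fq[T]$. Such $G$ therefore contribute at most $q^N$. Since $q>N-1$, there is a prime power $G=H^k\in\mathcal G$ with $G(0)\notin\Fq$.

Then $G-\bar G=\prod_{\zeta^k=1}(H-\zeta\bar H)$ is a non-zero constant; here $k<p$. A factor with $\zeta\ne1$ would have positive degree, so $k=1$. Thus $G=v_0-\theta_0$ is irreducible, with $v_0\in\Fq[T]$ and $\theta_0\in\Fqq\setminus\Fq$. Write $\theta=\lambda\theta_0+\mu$ with $\lambda\in\Fq^\times$ and $\mu\in\Fq$, and take $v=\lambda v_0+\mu$.
\end{proof}

\begin{corollary}\label{cor:subst}
Let $2\le N<p$, and let $t_0,\kappa\in\Fq^\times$ with $\chi(-\kappa t_0)=-1$. There is $v\in\Fq[T]$ of degree $N$ such that $t_0+\kappa v^2$ is irreducible.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:quad} with $\theta^2=-t_0/\kappa$. The two factors $v\mp\theta$ are irreducible over $\Fqq$, distinct and conjugate.
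\end{proof}

For elements of degree $4$ we need only small degrees, and binomial substitutions as in~\cite{PollackH} suffice.

\begin{lemma}\label{lem:quartic}
Let $p\ge7$ and $j\in\{2,3\}$, and let $\beta$ have degree $4$ over $\Fq$. There is $v\in\Fq[T]$ of degree $j$ such that $v-\beta$ is irreducible over $\Fqf$.
\end{lemma}

\begin{proof}
Let $j=2$. By Lemma~\ref{lem:weil}(a), the minimal polynomial of $\beta$ takes a non-square value at some $x\in\Fq$. Then $\beta-x$ is a non-square, and we take $v=T^2+x$.

Let $j=3$. If $q\equiv1\pmod3$, choose $\gamma\in\Fq^\times$ such that the norm $\mathrm N(\beta)/\gamma^4$ of $\beta/\gamma$ is not a cube, and take $v=\gamma T^3$. Otherwise $q\ge11$, so $3\sqrt q<q$. Lemma~\ref{lem:weil}(b), with $\psi$ of order $3$, gives $x\in\Fq$ such that $\beta-x$ is not a cube. Take $v=T^3+x$.
\end{proof}

\section{Symmetric groups: proof of Theorem~\ref{thm:S}}\label{sec:S}

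For $n=2$, use $y^2=T^2-\nu$ if $p$ is odd, and $y^2+y=T$ if $p=2$. From now on let $n\ge3$.

\subsection{The tame case}
Suppose that $p>n$. Let $L=L_f$ with $f=x^{n-1}(x-1)$, as in Lemma~\ref{lem:belyi}. The inertia generators at $0$ and $\infty$ are cycles of lengths $n-1$ and $n$. After replacing $t$ by $1/t$ if necessary, the cycle at $0$ has even length, and the cycle at $\infty$ has odd length $N$, with $3\le N<p$. Let $t_0$ be the third branch point.

Choose $\kappa$ with $\chi(-\kappa t_0)=-1$, and let $u=t_0+\kappa v^2$ be the irreducible polynomial of degree $2N$ given by Corollary~\ref{cor:subst}. All ramification indices of $u$ above $t_0$ are even, and the index above $\infty$ is $2N$. So Lemma~\ref{lem:base} applies with $P=t$ and $Z=\{t_0,\infty\}$. The resulting field is ramified only at $u$. Its geometric group contains the normal closure of an odd permutation, which is $S_n$.

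\subsection{The cases $n=p$ and $n=p+1$}
Take
\[
f=\begin{cases}
x^p+x^2,& n=p,\\[2pt]
(x-1)^n/x,& n=p+1,\ p\le3,\\[2pt]
-\frac92x^p+\frac12x^2+3x+4/x,& n=p+1,\ p\ge5.
\end{cases}
\]
The derivatives are $2x$, $(x-1)^{n-1}/x^2$ and $(x-1)(x+2)^2/x^2$. In the last case $f(1)=f(-2)=3$. Thus $f$ has a single finite branch point $\tau\in\Fq$, and it is tame. The inertia generator at $\tau$ is, respectively, a transposition, an $n$-cycle, or the product of a $3$-cycle and a disjoint transposition.

In the first case the geometric group has prime degree. In the other two it is $2$-transitive, because the poles of $f$ have orders $n-1$ and $1$. It follows that the group is $S_n$: in the first and third cases it contains a transposition, and in the second it contains an $n$-cycle with $n\in\{3,4\}$.

The inertia groups above $\infty$ generate $S_n$, since their common fixed field in $L_f\kb$ is a tame cover of the line with at most one branch point. Replace $t$ by $1/(t-\tau)$. The tame branch point is now $\infty$, and its ramification index divides $12$. Apply Lemma~\ref{lem:base} with $P=t$, $Z=\{\infty\}$ and any irreducible $u$ of degree $12$. This proves Theorem~\ref{thm:S}. \qed

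\section{Covers for the alternating group}\label{sec:covers}

In this section $p>n\ge4$. We say that $A_n$ is \emph{realised in degree $\delta$} if some geometric $A_n$-extension of $\Fq(T)$ is ramified only at one prime, of degree $\delta$.

\subsection{Three rational branch points}
The first criterion combines Corollary~\ref{cor:subst} with the classical passage from $S_n$ to $A_n$ through a rational discriminant curve~\cite[\S4.5]{Serre}.

\begin{proposition}\label{prop:first}
Let $n=b+c$ be even, with $b,c\ge1$ coprime. If $\chi(b^*c^*)=-1$, then $A_n$ is realised in degree $n$.
\end{proposition}

\begin{proof}
Take $f=x^b(x-1)^c$; both $b$ and $c$ are odd. By Lemmas~\ref{lem:belyi} and~\ref{lem:disc}, $\Delta=\kappa t^{n-2}(t-t_0)$ with $\chi(-\kappa t_0)=\chi(b^*c^*)=-1$. Let $u=t_0+\kappa v^2$ be given by Corollary~\ref{cor:subst} with $N=n/2$. Lemma~\ref{lem:base} applies with $P=t$ and $Z=\{t_0,\infty\}$.

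Since $\Delta(u)=\kappa^2v^2u^{n-2}$ is a square, the new Galois group lies in $A_n$. The geometric group contains the normal closure in $S_n$ of an element of type $(b,c)$. This is $A_n$, also for $n=4$, where the element is a $3$-cycle.
\end{proof}

\subsection{A conjugate pair of branch points}
Let $j\in\{1,2,3\}$ be such that $a=n-j$ is odd and at least $3$. Then $a\ge n/2$. We use the polynomials
\[
p_1=x+a,\qquad p_2=x^2+ax+\frac{a^2-1}3,\qquad p_3=xp_2+\frac{a^2-4}{15}\,p_1,
\]
the last one only when $j=3$, in which case $p\ge7$. They are the numerators of the first Pad\'e approximants to $((x+1)/(x-1))^a$ at infinity. The property we need is checked by the binomial theorem:
\begin{equation}\label{eq:pade}
(x-1)^ap_k(x)=\sum_{i\ge0}c_ix^{a+k-i}\qquad\text{with}\quad c_1=c_3=\dots=c_{2k-1}=0 .
\end{equation}

For $j\ge2$ choose a parameter $z\in\omega\Fq$ and put $B=p_j+zp_{j-1}$. For $j=1$ put $B=p_1$. Define
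\[
A(x)=\omega^jB(x/\omega),\qquad F=(x-\omega)^aA=U+\omega V\quad(U,V\in\Fq[x]),\qquad f=U/V .
\]
The polynomial $U$ is monic of degree $n$. The coefficient of $x^{a+k-i}$ in $(x-\omega)^a\omega^kp_k(x/\omega)$ is $c_i\omega^i$, and $\omega z\in\Fq$. So~\eqref{eq:pade} gives
\begin{equation}\label{eq:degV}
\deg V\le n-2j\quad(j\ge2),\qquad\qquad \deg V\le n-3\quad(j=1).
\end{equation}
Also $\disc A=\omega^{j(j-1)}\disc B$, so these two discriminants have the same square class in $\Fqq$. The functions $f$ are twisted forms of covers of the pure-cycle type studied by Liu and Osserman~\cite{LO}. We verify what we need about them directly.

\begin{lemma}\label{lem:family}
Suppose that $\disc B\ne0$. Then $U$ and $V$ are coprime, and the fibres of $f$ above $\pm\omega$ have multiplicities $(a,1,\dots,1)$. The other multiple points of $f$ are given by one of the following:
\begin{enumerate}[label=\rm(\Roman*)]
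\item $x=\infty$, with multiplicity $2j+1$;
\item $x=\infty$, with multiplicity $2j$, and one point $\xi\in\Fq$ with multiplicity $2$.
\end{enumerate}
For $j=1$, case {\rm(I)} holds. The geometric group of $L_f$ is primitive.
\end{lemma}

\begin{proof}
If $V=0$, then $F=\bar F$, so $(x+\omega)^a$ divides $A$. This contradicts $\disc A\ne0$. Hence $V\ne0$, and since $n<p$, the polynomial $W=U'V-UV'$ has degree exactly $n+\deg V-1$. By~\eqref{eq:degV} this is at most $2a-1$. Moreover $W$ is a constant multiple of $F'\bar F-F\bar F'$. Therefore
\[
W=(x^2-\nu)^{a-1}\ell(x),\qquad 0\ne\ell\in\Fq[x],\quad\deg\ell\le1 .
\]

In particular $W$ vanishes to order exactly $a-1$ at $\pm\omega$. This forces $A(\omega)\ne0$ and $\bar F(\omega)\ne0$, and by conjugation $F(-\omega)\ne0$. Any other common root of $F$ and $\bar F$ would be a double root of $\ell$. So $U$ and $V$ are coprime. The fibres above $-\omega$ and $\omega$ are the zeros of $F$ and $\bar F$. Cases (I) and (II) correspond to $\deg\ell=0$ and $\deg\ell=1$, and~\eqref{eq:degV} excludes the second when $j=1$.

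Suppose that $f=f_1\circ f_2$ over $\kb$, with both degrees at least $2$. Put $y=f_2(\omega)$. If $f_1$ is ramified at $y$, then every point of $f_2^{-1}(y)$ is a multiple zero of $F$, so $f_2^{-1}(y)=\{\omega\}$. Otherwise $f_2$ has multiplicity $a\ge n/2\ge\deg f_2$ at $\omega$. In both cases $f_2$ is totally ramified at $\omega$, and the same holds at $-\omega$. By the Riemann--Hurwitz formula, $f_2$ is unramified elsewhere. Hence the fibre of $f_2$ through $\infty$ contains a second pole of $f$ with the same multiplicity as $\infty$. This multiplicity is at least $3$, which contradicts (I) and (II).
\end{proof}

\begin{proposition}\label{prop:second}
If $4\mid n$ and $\chi((n-1)^*)=1$, then $A_n$ is realised in degree $6$.
\end{proposition}

\begin{proof}
Take $j=1$ and $a=n-1$. By Lemmas~\ref{lem:family} and~\ref{lem:disc}(a), $\Delta=\kappa(t^2-\nu)^{a-1}$ with $\kappa\in\Fq^\times$. We claim that $\kappa$ is a square.

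Let $U_0$ and $V_0$ be the even and odd parts of $(x-1)^a(x+a)$, and put $\Delta_0=\disc_x(U_0-tV_0)$. Then
\[
U(x)-tV(x)=\omega^n\bigl(U_0(x/\omega)-(t/\omega)V_0(x/\omega)\bigr),
\]
so $\Delta(t)=\omega^{n(n-1)}\Delta_0(t/\omega)$. Hence $\Delta_0=\kappa_0(t^2-1)^{a-1}$, where $\kappa=\kappa_0\nu^{n(n-1)/2-(a-1)}$. The exponent of $\nu$ is even. Lemma~\ref{lem:disc}(b), applied to $U_0/V_0$ at $\tau=-1$, gives $\chi(\kappa_0)=\chi(a^*)=1$. This proves the claim.

Thus the Galois group of $L_f$ lies in $A_n$. The geometric group is primitive and contains a $3$-cycle, so both groups equal $A_n$. By Proposition~\ref{prop:quad} there is a cubic $u$ such that $u^2-\nu$ is irreducible. Apply Lemma~\ref{lem:base} with $P=t^2-\nu$ and $Z=\{\infty\}$. The normal closure of an $(n-1)$-cycle in $A_n$ is $A_n$, so the new extension is geometric with group $A_n$.
\end{proof}

\begin{proposition}\label{prop:third}
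Let $j\in\{2,3\}$. If $\disc(p_j+zp_{j-1})$ is a non-square in $\Fqq$ for some $z\in\omega\Fq$, then $A_n$ is realised in degree $4j$.
\end{proposition}

\begin{proof}
Here $n\ge5$ and $p\ge7$. By Lemmas~\ref{lem:family} and~\ref{lem:disc}(a),
\[
\Delta=\kappa(t^2-\nu)^{a-1}\lambda(t),\qquad\kappa\in\Fq^\times,
\]
where $\lambda=t-t_0$ if case (II) holds and $t_0=f(\xi)$ is finite, and $\lambda=1$ otherwise. Apply Lemma~\ref{lem:disc}(b) over $\Fqq$ at $\tau=-\omega$. The elements $\kappa$, $a^*$ and $(-2\omega)^{a-1}$ are squares in $\Fqq$, so $\lambda(-\omega)$ has the square class of $\disc A$. Hence $\lambda=t-t_0$, and $-\omega-t_0$ is a non-square in $\Fqq$.

It follows that $L_f$ is ramified exactly at $t^2-\nu$, $t_0$ and $\infty$. The inertia generators are an $a$-cycle, a transposition and a $2j$-cycle. The geometric group is primitive, so it is $S_n$.

Let $\beta^2=(-\omega-t_0)/\kappa$. Then $\beta$ has degree $4$ over $\Fq$. Choose $v$ of degree $j$ by Lemma~\ref{lem:quartic}, and put $u=t_0+\kappa v^2$. A root of $v-\beta$ has degree $4j$ over $\Fq$ and is a root of $u^2-\nu$, so $u^2-\nu$ is irreducible. Lemma~\ref{lem:base} applies with $P=t^2-\nu$ and $Z=\{t_0,\infty\}$. The new geometric group contains all $a$-cycles, and hence $A_n$. The new Galois group lies in $A_n$, because $\Delta(u)=\kappa^2v^2(u^2-\nu)^{a-1}$ is a square.
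\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

For $n=3$ and $q\equiv1\pmod3$, adjoin a cube root of a monic irreducible cubic. For $n=3$ and $q\equiv2\pmod3$, use Shanks's cyclic cubic $x^3-Tx^2-(T+3)x-1$. It is ramified only at $T^2+3T+9$, which is irreducible.

If $4\mid n$, then Proposition~\ref{prop:first} with $(b,c)=(n-1,1)$ applies when $\chi((n-1)^*)=-1$, and Proposition~\ref{prop:second} applies otherwise. It remains to treat odd $n\ge5$ and $n\equiv2\pmod4$.

\subsection{Odd $n$}

\begin{lemma}\label{lem:imag}
Let $\alpha,\gamma\in\Fq$ with $\alpha\gamma(\alpha^2-4\gamma)\ne0$. There is $z\in\omega\Fq^\times$ such that $z^2+\alpha z+\gamma$ is a non-square in $\Fqq$.
\end{lemma}

\begin{proof}
For $z=\omega s$ the norm is $H(s)=(\nu s^2+\gamma)^2-\alpha^2\nu s^2$. If $z_1,z_2$ are the roots of the quadratic, then the roots of $H$ are $\pm z_1/\omega$ and $\pm z_2/\omega$, and these are distinct by hypothesis. None lies in $\Fq$, since $\nu s^2+\gamma$ and $\alpha s$ cannot both vanish. By Lemma~\ref{lem:weil}(a), $H(s)$ is a non-square for some $s\in\Fq$. As $H(0)=\gamma^2$, we have $s\ne0$.
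\end{proof}

Let $n\ge5$ be odd, $j=2$ and $a=n-2$. Then
\[
\disc(p_2+zp_1)=z^2-2az+\frac{4-a^2}3 .
\]
This quadratic has discriminant $16(a^2-1)/3$. The integers $a-2,\dots,a+2$ lie between $1$ and $n$, so they are non-zero in $\Fq$. Lemma~\ref{lem:imag} and Proposition~\ref{prop:third} show that $A_n$ is realised in degree $8$.

\subsection{The case $n\equiv2\pmod4$}
Take $j=3$ and $a=n-3$, and put $g=a^2-9$. With $y=x+a/2$, $\zeta=z-a/2$ and $k=(a^2-4)/12$, we have
\[
p_3+zp_2=y^3+\zeta y^2+\tfrac95ky+k\bigl(\zeta+\tfrac25a\bigr).
\]
The formula for the discriminant of a cubic gives $\disc(p_3+zp_2)=\frac{4-a^2}{1875}D(5z)$, where
\[
D(X)=X^4-8aX^3+18(a^2+1)X^2+20agX+5g^2 .
\]
The factor in front lies in $\Fq^\times$. So Proposition~\ref{prop:third} applies as soon as $D(X)$ is a non-square in $\Fqq$ for some $X\in\omega\Fq^\times$.

For $n=6$ we have $D=X^2(X^2-24X+180)$. The quadratic has discriminant $-144$, and $p\ge7$. Lemma~\ref{lem:imag} therefore provides $X$.

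Now let $n\ge10$. Then $p\ge11$, and $a$, $g$ and $a^2-1$ are non-zero in $\Fq$. As $X$ runs over $\omega\Fq^\times$, the element $w=X^2$ runs over the non-squares of $\Fq$. The norm of $D(X)$ is
\[
Q(w)=E(w)^2-16a^2w(2w-5g)^2,\qquad E(w)=w^2+18(a^2+1)w+5g^2 .
\]
It is thus enough to find $w\in\Fq$ with
\begin{equation}\label{eq:goal}
\chi(w)=\chi(Q(w))=-1 .
\end{equation}

\begin{lemma}\label{lem:large}
If $q>49$, then~\eqref{eq:goal} has a solution.
\end{lemma}

\begin{proof}
We first show that $Q$ is not a square. If $Q=S^2$ with $S$ monic, then $(E-S)(E+S)=16a^2w(2w-5g)^2$, and $E+S$ is a quadratic with leading coefficient $2$. So the pair $(E+S,\,E-S)$ is
\[
\bigl(\tfrac12(2w-5g)^2,\ 32a^2w\bigr)\qquad\text{or}\qquad\bigl(w(2w-5g),\ 16a^2(2w-5g)\bigr).
\]
The constant term of $2E$ is $10g^2$. The first pair gives $5g^2=0$. The second gives $g=-8a^2$, that is, $9(a^2-1)=0$. Both are impossible.

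Hence $Q$ is either squarefree, or the square of a linear polynomial times a monic squarefree quadratic. In the second case $\sum_w\chi(Q(w))\le0$. So in both cases this sum is at most $2\sqrt q-1$, by Lemma~\ref{lem:weil}(a). The same lemma gives $|\sum_w\chi(wQ(w))|\le4\sqrt q$. Therefore
\[
\sum_{w\in\Fq}\bigl(1-\chi(w)\bigr)\bigl(1-\chi(Q(w))\bigr)\ge q+1-6\sqrt q>8 .
\]
The term $w=0$ vanishes, since $Q(0)=25g^4$. The zeros of $Q$ contribute at most $8$. Any other non-zero term comes from a solution of~\eqref{eq:goal}.
\end{proof}

\subsection{Small fields}
What is left is $n\equiv2\pmod4$ with $10\le n<q=p\le47$. If $b$ is coprime to $n$ and $c=n-b$, then $b\equiv c\pmod4$, so $b^*c^*=bc$. Proposition~\ref{prop:first} thus applies whenever $b(n-b)$ is a non-residue modulo $p$. Table~\ref{tab:b} gives such a $b$ for all but six pairs $(n,p)$. For those six, Table~\ref{tab:w} gives a solution of~\eqref{eq:goal}. This proves Theorem~\ref{thm:A}. \qed

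\begin{table}[ht]\centering
\begin{tabular}{rl}\toprule
$n$ & $b$, followed by primes $p$ for which $b(n-b)$ is a non-residue\\\midrule
$10$ & $3\ (11,13,19,23,29,31)$\\
$14$ & $1\ (19,31,41)$;\quad $5\ (17,23,37,43,47)$\\
$18$ & $1\ (23,29,31,37,41)$;\quad $5\ (19,43)$;\quad $7\ (47)$\\
$22$ & $1\ (23,29,31)$;\quad $7\ (37,43,47)$;\quad $9\ (41)$\\
$26$ & $5\ (43,47)$;\quad $9\ (29,31,37,41)$\\
$30$ & $1\ (31,37,41,43,47)$\\
$34$ & $1\ (43,47)$;\quad $3\ (37)$;\quad $5\ (41)$\\
$38$ & $9\ (41,43,47)$\\
$42$ & $1\ (47)$;\quad $13\ (43)$\\
$46$ & $1\ (47)$\\\bottomrule
\end{tabular}
\caption{Small cases covered by Proposition~\ref{prop:first}.}\label{tab:b}
\end{table}

\begin{table}[ht]\centering
\begin{tabular}{lcccccc}\toprule
$(n,p)$ & $(10,17)$ & $(10,37)$ & $(10,41)$ & $(10,43)$ & $(10,47)$ & $(14,29)$\\\midrule
$w$ & $5$ & $6$ & $3$ & $3$ & $5$ & $2$\\
$Q(w)\bmod p$ & $11$ & $17$ & $12$ & $18$ & $30$ & $15$\\\bottomrule
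\end{tabular}
\caption{Small cases covered by Proposition~\ref{prop:third}.}\label{tab:w}
\end{table}

\section{Proof of the corollary}\label{sec:cor}

We combine our theorems with the following two results in small characteristic.

\begin{theorem}\label{thm:wild}
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Bary-Soroker, Entin and Fehm~\cite{BEF})} If $p<n-1$, then $r_q(S_n)=1$.
\item \textup{(Entin and Pirani~\cite{EP})} If $2<p\le n$, there is a Galois extension of $\Fq(T)$ with group $A_n$ which is unramified outside $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The statement for $S_n$ follows from Theorems~\ref{thm:S} and~\ref{thm:wild}(a). For $A_n$, Theorem~\ref{thm:A} lets us assume that $2<p\le n$. If $n=3$, use $y^3-y=T$. If $n\ge4$, we check that the extension in Theorem~\ref{thm:wild}(b) is geometric. Its geometric group is normal in $A_n$ with cyclic quotient, so it is $A_n$ when $n\ge5$. When $n=4$ the only other possibility is the Klein four-group. This is excluded, because the affine line over $\kb$ has no non-trivial unramified Galois cover of degree prime to $p$.
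\end{proof}

\section{Limits of the method}\label{sec:limits}

\subsection{Characteristic two}
Sections~\ref{sec:covers} and~\ref{sec:A} use the discriminant to detect $A_n$, and a tame quadratic substitution to remove a transposition. Neither is available when $p=2$. Many cases of $r_q(A_n)=1$ with $q$ even are proved in~\cite{BEF}, and we add nothing to them.

\subsection{Branch points of higher degree}
If $\theta$ has degree $\delta$ over $\Fq$, the count in Proposition~\ref{prop:quad} has main term $q^{N+\delta-1}$ and error term $(N-2)q^{\delta N/2}$. For $\delta\ge3$ it gives nothing once $N\ge4$. This is why we work with branch primes of degree at most two. To treat other groups in the same way, one would need covers with equally small branch loci, or further cases of Hypothesis~H over a fixed finite field.

\end{document}
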